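\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Critical angles and exceptional sets for Dirichlet series, with applications to universal series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper relates subsequences of the partial sums of a Dirichlet series to the angular behaviour of its sum at individual boundary points. It follows that a universal Taylor or Dirichlet series has no nontangential limit anywhere. At every boundary point it is unbounded in the symmetric Stolz angle of aperture $\pi/3$, and clusters at all values in any such angle wider than $\pi/2$. Both constants are sharp. Further, it has the Picard property in arbitrarily narrow angles outside a very small set, for which the critical Hausdorff gauge is shown to be $1/\log\log(1/r)$.
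\end{abstract}

\section{General Dirichlet series\protect\footnotetext{\noindent 2020 \textit{Mathematics Subject Classification} 30B50, 30B30, 30C85, 30D40, 30K05, 30K10.}}

Let $0\leq\lambda_1<\lambda_2<\dots$, where $\lambda_n\to\infty$. We write $s=\sigma+it$ and $\C_+=\{\sigma>0\}$. The class $D(\C_+)$ consists of the functions $f(s)=\sum_1^\infty a_ne^{-\lambda_ns}$ for which the series converges absolutely on $\C_+$, and $S_m$ is the sum of the first $m$ terms.

Gardiner and Manolaki \cite{GM2}, extending their work \cite{GM1} on Taylor series, proved that the nontangential limit of $f$ and the limit of a subsequence $(S_{m_k})$ agree at almost every point of $i\R$ where both exist. Their results about individual points require control of $f$ on tangential (``fat'') approach regions, because they rest on the theory of minimal thinness. We will see that a Stolz angle suffices, provided that it is wide enough. For narrow angles there is an exceptional set, but it is much smaller than a general Lebesgue null set.

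\bigskip

\noindent\textbf{Definition }A \textit{Stolz angle} at $\zeta\in i\R$ is a set
\[
\Gamma=\{\zeta+re^{i\theta}:0<r<r_0,\ \theta_1<\theta<\theta_2\},\quad\text{where }-\pi/2<\theta_1<\theta_2<\pi/2 .
\]
Its \textit{aperture} is $\theta_2-\theta_1$. We write $\Gamma_\alpha(\zeta)$ when $\theta_2=-\theta_1=\alpha/2$. (The radius $r_0$ will be immaterial.) A number $w$ is a \textit{cluster value} of $f$ in $\Gamma$ if $f\to w$ along some sequence in $\Gamma$ that tends to $\zeta$. The function $f$ has the \textit{Picard property} in $\Gamma$ if it omits at most one complex value on $\Gamma\cap\{|s-\zeta|<r\}$ for each $r>0$. It has \textit{order} $\gamma>0$ in $\Gamma$ if $\log^+|f(s)|=O(|s-\zeta|^{-\gamma})$ there.

\begin{theorem}\label{one}
Let $f\in D(\C_+)$, and suppose that $S_{m_k}\to g$ uniformly on an open interval of $i\R$ containing $\zeta$. Then $g(\zeta)$ is a cluster value of $f$ in $\Gamma_\alpha(\zeta)$ in each of the following cases:

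(i) $\alpha\geq\pi/3$ and $f$ is bounded on $\Gamma_\alpha(\zeta)$;

(ii) $\alpha>\pi/2$.
\end{theorem}

Thus any nontangential limit of $f$, at any point of the interval, is the corresponding value of $g$. Theorems \ref{sharp1} and \ref{sharp2} below show that neither $\pi/3$ nor $\pi/2$ can be decreased.

Let $\Delta(\zeta,r)=\{s\in\C_+:|s-\zeta|<r\}$. We call $\zeta\in i\R$ \textit{regular} for $(S_{m_k})$ if this sequence, and hence also $f$, is uniformly bounded on some half-disc $\Delta(\zeta,r)$.

\begin{theorem}\label{two}
Let $f\in D(\C_+)$, let $\pi/3<\alpha<\pi$, and suppose that $f$ has order $\gamma<2\pi/(\pi-\alpha)$ in both $\Gamma_\alpha(it_1)$ and $\Gamma_\alpha(it_2)$, where $t_1<t_2$. Then each point of $(it_1,it_2)$ is regular for any subsequence $(S_{m_k})$ that is uniformly bounded on a neighbourhood of $[it_1,it_2]$ in $i\R$.
\end{theorem}

This contains Theorem 2 of \cite{GM2}, whose hypotheses imply that $f$ has order $1$ in every Stolz angle at the two points.

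By a \textit{gauge} we mean a continuous strictly increasing function $h$ on $[0,\infty)$ with $h(0)=0$. The associated Hausdorff measure is denoted by $\mathcal H_h$. The condition that governs narrow angles is
\begin{equation}\label{gauge}
\int_0^{1/2}\frac{h(r)}{r\log(1/r)}\,dr<\infty .
\end{equation}
For example, if $h(r)=(\log\log(1/r))^{-p}$ near $0$, then (\ref{gauge}) holds precisely when $p>1$.

\begin{theorem}\label{three}
Let $f\in D(\C_+)$, let $(S_{m_k})$ be uniformly bounded on an open interval $I\subset i\R$, and let $h$ be a gauge satisfying (\ref{gauge}). Then, for $\mathcal H_h$-almost every $\zeta\in I$, either $\zeta$ is regular for $(S_{m_k})$, or there is no Stolz angle at $\zeta$ in which $f$ has finite order. In the latter case $f$ has the Picard property in every Stolz angle at $\zeta$.
\end{theorem}

In particular, the exceptional set has Hausdorff dimension zero and logarithmic capacity zero.

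\section{Applications to universal series}

As in \cite{GM2}, let $UD_0$ be the class of ordinary Dirichlet series $\sum a_nn^{-s}$ in $D(\C_+)$ such that every continuous function on a compact interval of $i\R$ is the uniform limit of some subsequence $(S_{m_k})$. It contains the universal Dirichlet series of Bayart \cite{Bay1}; see also \cite{ABGMN} and \cite{Mou}. Let $T_nf$ denote the $n$th Taylor polynomial about $0$ of a holomorphic function $f$ on the unit disc $\D$. We write $f\in U(\D,0)$ if, whenever $K\subset\C\setminus\D$ is compact with connected complement, every polynomial is the uniform limit on $K$ of a subsequence of $(T_nf)$. These are the universal Taylor series of Nestoridis \cite{Nes}. Both classes are residual in their natural spaces.

We call $f$ a \textit{universal series} if it belongs to either class. Its boundary points are then the points of $i\R$ or $\partial\D$, respectively. Stolz angles at $\zeta\in\partial\D$ are the images of (small) Stolz angles at $0$ under $s\mapsto\zeta(1-s)$.

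The following is known for $f\in U(\D,0)$. Melas and Nestoridis \cite{MN} observed that $f$ has no limit within a disc internally tangent to $\partial\D$. Bayart \cite{Bay2} showed that $f$ is bounded on such a disc for at most one point of tangency. Gardiner \cite{G14}, addressing the problem of describing the angular behaviour of $f$, strengthened this and proved that, at almost every point, $f$ clusters at all values in every Stolz angle (see \cite{GM3} for a refinement). Gardiner and Khavinson \cite{GK} established the Picard property in full neighbourhoods of boundary points. In \cite{GM2} it is shown that $f'$ is unbounded on every fat approach region. That paper also extends the results of \cite{G14} on boundary behaviour to $UD_0$, and shows that the values omitted near a boundary point by a member of $UD_0$ form a set of capacity zero. Theorems \ref{one}--\ref{three} give considerably more.

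\begin{corollary}\label{C1}
Let $f$ be a universal series and $\zeta$ be any boundary point. Then $f$ and all its derivatives are unbounded on $\Gamma_{\pi/3}(\zeta)$, and every complex number is a cluster value of $f$ in $\Gamma_\alpha(\zeta)$ when $\alpha>\pi/2$. In particular, $f$ has no nontangential limit, finite or infinite, at $\zeta$.
\end{corollary}

\begin{corollary}\label{C2}
Let $f$ be a universal series. For every boundary point $\zeta$, with at most one exception, $f$ has the Picard property in $\Gamma_\alpha(\zeta)$ for all $\alpha>\pi/3$.
\end{corollary}

\begin{corollary}\label{C3}
Let $f$ be a universal series and $h$ be a gauge satisfying (\ref{gauge}). At $\mathcal H_h$-almost every boundary point, $f$ has the Picard property in every Stolz angle.
\end{corollary}

Even for Lebesgue measure, Corollary \ref{C3} does not follow from the absence of nontangential limits: Ivrii \cite{Iv} has shown that density of the image in Plessner's theorem cannot be upgraded in this way.

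The next two results show that the above statements are sharp.

\begin{theorem}\label{sharp1}
Let $0<\alpha<\pi/3$, and let $h$ be a gauge for which (\ref{gauge}) fails and $h(2r)/h(r)\to1$ as $r\to0$. Then each of the classes $UD_0$ and $U(\D,0)$ contains a function that has a finite limit in $\Gamma_\alpha(\zeta)$ at every point $\zeta$ of a compact boundary set of positive $\mathcal H_h$-measure.
\end{theorem}

\begin{theorem}\label{sharp2}
If $0<\alpha<\pi/2$, then there exists $f\in U(\D,0)$ such that $|f|\geq1$ near $1$ in $\Gamma_\alpha(1)$.
\end{theorem}

Theorem \ref{sharp2} also shows that the exceptional point in Corollary \ref{C2} can occur. We do not decide the endpoint cases $\alpha=\pi/2$ of Theorem \ref{one}(ii) and $\alpha=\pi/3$ of Corollary \ref{C2}.

\section{Proof of Theorem \protect\ref{one}}

In this section and the next two, $I$ is an open interval of $i\R$ on which $(S_{m_k})$ is uniformly bounded. After dividing $f$ by a constant we may assume that $|S_{m_k}|\leq1$ on $I$. We abbreviate
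\[
S=S_{m_k},\qquad N=\lambda_{m_k},\qquad u=\log^+|S|.
\]
Estimates are asserted for all large $k$, and $c,C$ denote positive constants that are independent of $k$ and may change from line to line.

For each $\varepsilon>0$ we have $|S|\leq e^{\varepsilon N}\sum|a_n|e^{-\varepsilon\lambda_n}$ on $\overline{\C}_+$, and
$|S-f|\leq e^{-N\sigma/2}\sum_{n>m_k}|a_n|e^{-\varepsilon\lambda_n/2}$ when $\sigma\geq\varepsilon$. Hence
\begin{equation}\label{e1}
\sup\nolimits_{\overline{\C}_+}u=o(N)
\end{equation}
and
\begin{equation}\label{e2}
|S(s)-f(s)|\leq e^{-N\sigma/2}\qquad(\sigma\geq\varepsilon,\ k\geq k(\varepsilon)).
\end{equation}
If the diameter of $\Delta(\zeta,r)$ lies in $I$, then comparison with the harmonic measure of the semicircle gives
\begin{equation}\label{e3}
u(s)\leq C\frac{\sigma}{r}\sup_{\Delta(\zeta,r)}u\qquad(s\in\Delta(\zeta,r/2)).
\end{equation}

\begin{lemma}\label{schottky}
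If $f$ does not have the Picard property in a Stolz angle with directions $(\theta_1,\theta_2)$, then it has order $\pi/(\theta_2-\theta_1)$ in any Stolz angle at the same point with directions $(\theta_1',\theta_2')$, where $\theta_1<\theta_1'<\theta_2'<\theta_2$.
\end{lemma}

\begin{proof}
After truncation, $f$ omits two values in the larger angle. A power map with exponent $\pi/(\theta_2-\theta_1)$ sends this angle onto a half-disc. The half-disc contains a disc tangent to its diameter at the centre, and the image of the smaller angle approaches that point nontangentially. Now use Schottky's estimate $\log^+|F(z)|=O(1/(1-|z|))$, valid for any holomorphic $F$ on $\D$ that omits two values.
\end{proof}

The next lemma is the source of the constant $\pi/3$. Its proof is in the spirit of Newman's contour argument \cite{New}, with his factor $e^{Ns}$ replaced by $\exp(\delta Ns^{\pi/\alpha})$. We suppose that $0\in I$, write $\Gamma_\alpha=\Gamma_\alpha(0)$, and fix a small $r_0\in(0,1)$ such that $[-2ir_0,2ir_0]\subset I$.

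\begin{lemma}\label{main}
Let $\pi/3\leq\alpha<\pi$, $0<\alpha'<\alpha$ and $a=\pi/\alpha$. There are constants $c,C,k_0$ with the following property. If $k\geq k_0$, $0<R<r_0/6$, $M\geq0$, and $|f|\leq e^M$ on $\Sigma=\Gamma_\alpha\cap\{R<|s|<r_0\}$, then
\begin{equation}\label{ma}
u\leq M+C(1+NR^a)\quad\text{on }\Delta(0,2R),
\end{equation}
and, for $z\in\overline{\Gamma}_{\alpha'}$ with $2R\leq|z|\leq r_0/2$,
\begin{equation}\label{mb}
\log|S(z)-f(z)|\leq M+C(1+NR^a)-cN|z|^a .
\end{equation}
\end{lemma}

\begin{proof}
Let $H(s)=\exp(\delta Ns^a)$, where $\delta=\frac12r_0^{1-a}\cos(\alpha/2)$. Since $1<a\leq3$, we have $|H|\leq1$ when $\alpha/2\leq|\arg s|\leq\pi/2$.

Consider first the semicircle $\{|s|=r_0\}\cap\overline{\C}_+$. Where $|\arg s|\leq\alpha/2$ we have $|(S-f)H|\leq1$, by (\ref{e2}). Near $\pm ir_0$ we have $\re s^a\leq-c\sigma$, even if $a=3$, whereas $u\leq o(N)\sigma$ by (\ref{e1}) and (\ref{e3}). Thus $|SH|\leq1$ there. On the remaining two arcs $|SH|\leq C$, since $S\to f$ uniformly on them.

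Let $\Lambda=\partial\Delta(0,r_0)\cup\partial\Sigma$. For $z\in\overline{\Delta(0,r_0/2)}\setminus\Lambda$ we define
\[
d(z)=\frac{\dist(z,\Lambda)}{|z|}\leq1,\qquad k_z(s)=\frac{z+|z|}{(s+|z|)(s-z)} .
\]
By Cauchy's formula,
\[
\bigl(S(z)-\mathbf 1_\Sigma(z)f(z)\bigr)H(z)=\frac1{2\pi i}\int_{\partial\Delta(0,r_0)}SHk_z\,ds-\frac1{2\pi i}\int_{\partial\Sigma}fHk_z\,ds .
\]
We combine the two integrals along their common arc. The factor multiplying $k_z$ is then bounded by $C\exp(M+\delta NR^a)$ on all of $\Lambda$. For $s\in\Lambda$ we have $|s-z|\geq d(z)(|s|+|z|)/3$ and $\bigl|s+|z|\bigr|\geq(|s|+|z|)/2$. Since $\Lambda$ consists of four radial segments and two circular arcs centred at $0$, it follows that $\int_\Lambda|k_z||ds|\leq C/d(z)$. Therefore
\begin{equation}\label{mc}
|S(z)-\mathbf 1_\Sigma(z)f(z)|\leq\frac{C}{d(z)}\exp\bigl(M+\delta NR^a-\delta N\re z^a\bigr).
\end{equation}
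This gives (\ref{mb}), because $d(z)\geq c$ and $\re z^a\geq c|z|^a$ for the points considered there.

Next let $p(w)=(w^2+1)(w-e^{i\alpha/2})(w-e^{-i\alpha/2})$. When $|z|=3R$ we have $|p(z/3R)|\leq Cd(z)$. Hence, by (\ref{mc}),
\[
\log|S(z)p(z/3R)|\leq M+C(1+NR^a)
\]
on the boundary of $\Delta(0,3R)$, and so also inside. Since $|p(w)|\geq3^{-4}$ for $|w|\leq2/3$, we obtain (\ref{ma}).
\end{proof}

\begin{lemma}\label{growth}
If $\alpha\geq\pi/3$, $0<\alpha'<\alpha$ and $f$ has order $\gamma$ in $\Gamma_\alpha$, then $u(s)\leq C|s|^{-\gamma}$ on $\overline{\Gamma}_{\alpha'}\setminus\{0\}$.
\end{lemma}

\begin{proof}
We use Lemma \ref{main} with $R=N^{-1/(a+\gamma)}$ and $M=CR^{-\gamma}$, so that $NR^a=R^{-\gamma}$. By (\ref{mb}) there is a constant $T\geq2$ such that $|S-f|\leq1$ on $\overline{\Gamma}_{\alpha'}\cap\{TR\leq|s|\leq r_0/2\}$. When $|s|\leq TR$ we have $u\leq CR^{-\gamma}\leq C|s|^{-\gamma}$, by (\ref{ma}) with $TR$ in place of $R$. When $|s|\geq r_0/2$ we use (\ref{e2}).
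\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{one}]
We may assume that $\zeta=0$ and, after shrinking the interval, that the above conventions are in force. Let $w=g(0)$. We will use the following consequence of the two constants theorem: if $r_k\to0$ and $u\leq C$ on $\Delta(0,2r_k)$, then $S(r_k)\to w$.

(i) Let $\rho=N^{-1/a}$, where $a=\pi/\alpha$, and fix $T\geq2$. By (\ref{ma}) with $R=T\rho$ we have $S(T\rho)\to w$. By (\ref{mb}) with $R=\rho$,
\[
\limsup_{k\to\infty}|f(T\rho)-w|\leq C\exp(-cT^a),
\]
where $c,C$ do not depend on $T$. Since $T$ is arbitrary, $w$ is a cluster value.

(ii) Suppose, to the contrary, that $|f-w|\geq\eta>0$ on $\Gamma_\alpha\cap\{|s|\leq r_0\}$ for some small $r_0$. Fix $\alpha'\in(\pi/2,\alpha)$. By Lemmas \ref{schottky} and \ref{growth},
\begin{equation}\label{sq}
u(s)\leq C|s|^{-2}\quad\text{on }\overline{\Gamma}_{\alpha'}\setminus\{0\}.
\end{equation}
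Each of the two sectors of $\Delta(0,r_0)\setminus\overline{\Gamma}_{\alpha'}$ has aperture less than $\pi/4$. If $\theta$ is the direction of its bisector, then the harmonic functions $\re\,(e^{-i\theta}s)^{-2}$ and $\re\,(e^{-i\theta}s)^4$ are comparable there to $|s|^{-2}$ and $|s|^4$. The maximum principle, together with (\ref{e1}) and (\ref{sq}), thus yields
\[
u(s)\leq C(|s|^{-2}+N|s|^4)\quad\text{on }\Delta(0,r_0).
\]
It follows that $u\leq CN^{1/3}$ on the boundary of $\Delta(0,N^{-1/6})$, and hence inside. By (\ref{e3}) and (\ref{sq}),
\[
u(s)\leq CN^{1/2}\sigma\quad\text{on }\Delta(0,N^{-1/6}/2)\cup\overline{\Gamma}_{\alpha'}.
\]
In particular, $S(\rho)\to w$, where now $\rho=N^{-1/2}$.

On $\Gamma_{\alpha'}\cap\{|s|<r_0\}$ the subharmonic function
\[
v=\log\left|\frac{S-w}{f-w}-1\right|
\]
satisfies $v\leq C+u\leq C+CN^{1/2}\sigma$, and $v\leq-cN$ on the outer arc by (\ref{e2}). If $a'=\pi/\alpha'$, the maximum principle gives
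\[
v(s)\leq C+CN^{1/2}\sigma-cN\re s^{a'} .
\]
Since $a'<2$, we have $v(\rho)\to-\infty$, so $(S(\rho)-w)/(f(\rho)-w)\to1$. This is impossible, because $S(\rho)\to w$ and $|f(\rho)-w|\geq\eta$.
\end{proof}

\section{Proof of Theorem \protect\ref{two}}

With Lemma \ref{growth} available, we can apply the maximum principle between the two points, as was done in \cite{G14} and \cite{GM2}. Choose $\alpha'<\alpha$ so that $\beta=(\pi-\alpha')/2$ satisfies $\gamma\beta<\pi$. For a small $\sigma_1>0$ let $Q$ be the trapezium
\[
Q=\{0<\sigma<\sigma_1,\ t_1+\sigma\tan(\alpha'/2)<t<t_2-\sigma\tan(\alpha'/2)\}.
\]
It has angle $\beta$ at $it_j$. If $\theta_j$ is the direction of the bisector of this angle, then the harmonic function
\[
h_j(s)=\re\,\bigl(e^{-i\theta_j}(s-it_j)\bigr)^{-\gamma}
\]
satisfies $h_j\geq c|s-it_j|^{-\gamma}$ on $\overline Q\setminus\{it_j\}$. Now $u=0$ on $[it_1,it_2]$, and $u\leq C$ on the opposite side of $Q$. On the slanting side at $it_j$ we have $u\leq Ch_j$, by Lemma \ref{growth}. Hence $u\leq C(h_1+h_2)$ on $Q$, and the right hand side is bounded near each point of $(it_1,it_2)$.

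\section{Proof of Theorem \protect\ref{three}}

The final assertion of the theorem follows from Lemma \ref{schottky}. For the rest, we note from the integral test that, for any $\kappa>1$ and $\rho\in(0,1)$,
\begin{equation}\label{sum}
\text{condition (\ref{gauge}) holds if and only if }\sum_{j\geq0}h(\rho^{\kappa^j})<\infty .
\end{equation}
When this sum is finite it tends to $0$ as $\rho\to0$.

Consider a Stolz angle $\Gamma=\{0<|s|<4r_0,\ |\arg s-\theta_0|<\pi/(2a)\}$ with rational parameters $\theta_0$, $a>1$ and $r_0<1/4$, and let $\gamma\in\mathbb N$. The set of points $\zeta$ such that
\begin{equation}\label{ord}
\log|f(\zeta+s)|\leq|s|^{-\gamma}\qquad(s\in\Gamma)
\end{equation}
is closed. These countably many sets cover all points at which $f$ has finite order in some Stolz angle. The non-regular points also form a closed set. It is therefore enough to show that $\mathcal H_h(E)=0$ whenever $E\subset I$ is a compact set of non-regular points that all satisfy (\ref{ord}).

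Suppose that $\mathcal H_h(E)>0$. By Frostman's lemma (Chapter II of \cite{Car}) there is a probability measure $\mu$ on $E$ such that $\mu(J)\leq C_0h(|J|)$ for all intervals $J$. For $0<p<1$, let $\xi(p)$ be the lowest point of $i\R$ below which $\mu$ has mass $p$. Then $\xi(p)\in E$, and
\begin{equation}\label{quant}
|\xi(p)-\xi(p')|\geq d\quad\text{whenever }|p-p'|\geq C_0h(d).
\end{equation}
We write $J(p)=[\xi(p),\xi(1-p)]$ for $p<1/2$, and $\mathbf e=e^{i\theta_0}$. For a compact interval $J$, let $P(J)$ be the parallelogram $\{\zeta+x\mathbf e:\zeta\in J,\ 0\leq x\leq r_0\}$.

\medskip

\noindent\textit{Step 1.} We will show that, with $q=2a+2\gamma+1$,
\begin{equation}\label{step1}
u(\zeta+x\mathbf e)\leq Cx^{-q}\qquad(\zeta\in E\cap J(1/4),\ 0<x\leq r_0).
\end{equation}
Let $\kappa=1+1/(4a)$ and $\rho_j=\rho_0^{\kappa^j}$, where $\rho_0$ is small. We start from $J(1/8)$ and repeatedly increase $p$, using each increment $C_0h(\sqrt{\rho_j})$ twice. By (\ref{sum}) and (\ref{quant}) this produces intervals
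\[
I_0\supset I_0'\supset I_1\supset I_1'\supset\dots\supset J(1/4)
\]
with endpoints in $E$, such that both endpoints move by at least $\sqrt{\rho_j}$ in passing from $I_j$ to $I_j'$, and again from $I_j'$ to $I_{j+1}$. Consider the statement
\begin{equation}\tag{$H_j$}
u(s)\leq\eta N\max\{\sigma,\rho_j\}^{2a}\qquad(s\in I_j+\Gamma).
\end{equation}
The constant $\eta\in(0,1)$ will be chosen below. Neither it nor the other constants will depend on $j$ or $\rho_0$. Once $\eta$ and $\rho_0$ are fixed, $(H_0)$ holds for large $k$ by (\ref{e1}).

Suppose that $(H_j)$ holds and $N\geq\rho_j^{-q}$. We write $\rho=\rho_j$, so that $1\leq\rho^{-2\gamma}\leq N\rho^{2a+1}$. For $\zeta\in E\cap I_j$ let
\[
v(s)=\log|S-f|(\zeta+\rho^2\mathbf e+s)\qquad(s\in\overline\Gamma,\ |s|\leq2r_0).
\]
Since $\rho^2\mathbf e+s\in\Gamma$ and $\rho^2\leq|\rho^2\mathbf e+s|\leq\rho+|s|$, we see from (\ref{ord}) and $(H_j)$ that
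\[
v(s)\leq CN\rho^{2a}+4^a\eta N|s|^{2a}.
\]
Also, $v\leq-c_1N$ when $|s|=2r_0$, by (\ref{e2}). We choose $\eta\leq c_1/(4^a+1)$. The function $\varphi(s)=(s/\mathbf e)^a$ is purely imaginary on the two sides of $\Gamma$, so $-\re\varphi^2=|s|^{2a}$ there. Thus
\[
v\leq CN\rho^{2a}-4^a\eta N\re\varphi^2-\eta N\re\varphi
\]
on the boundary of $\Gamma\cap\{|s|<2r_0\}$, and hence inside. In particular, $v(x\mathbf e)\leq CN\rho^{2a}-\eta Nx^a$. It follows that there is a constant $C_1\geq1$ such that
\begin{equation}\label{axis}
u(\zeta+x\mathbf e)\leq1+x^{-\gamma}\qquad(\zeta\in E\cap I_j,\ C_1\rho^2\leq x\leq r_0).
\end{equation}

Now let $\zeta$ be an endpoint of $I_j'$. If $\rho_0$ is small, then $\Delta(\zeta,\rho)\subset I_j+\Gamma$. Hence $(H_j)$ and (\ref{e3}) give $u(\zeta+x\mathbf e)\leq CN\rho^{2a+1}$ for $x\leq C_1\rho^2$. The same bound holds for $C_1\rho^2\leq x\leq r_0$, by (\ref{axis}). On the other two sides of $P(I_j')$ we have $u\leq C$. Therefore, if $\rho_0$ is small,
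\[
u\leq CN\rho^{2a+1}\leq\eta N\rho^{2a+1/2}=\eta N\rho_{j+1}^{2a}\quad\text{on }P(I_j').
\]
This parallelogram contains all points of $I_{j+1}+\Gamma$ with $\sigma\leq\rho$. For $\sigma>\rho$ the inequalities in $(H_j)$ and $(H_{j+1})$ coincide. Thus $(H_{j+1})$ holds.

By induction, (\ref{axis}) holds for the last index $j$ such that $N\geq\rho_j^{-q}$. For this $j$ and $x<C_1\rho_j^2$ we have
\[
u(\zeta+x\mathbf e)\leq N<\rho_{j+1}^{-q}\leq\rho_j^{-2q}\leq Cx^{-q}.
\]
This proves (\ref{step1}).

\medskip

\noindent\textit{Step 2.} We now iterate in the opposite direction, in a manner reminiscent of Domar \cite{Dom}, whose theorem was used in \cite{GK}. Let $\vartheta=q/(q+1)$, fix $\ell\in(1,1/\vartheta)$, and let $d_j=d_0^{\ell^j}$, where $d_0$ is small. By (\ref{sum}) and (\ref{quant}) there are intervals
\[
J(3/8)=J_0\subset J_1\subset\dots\subset J(1/4)
\]
with endpoints in $E$, such that both endpoints move by at least $d_j$ in passing from $J_j$ to $J_{j+1}$. Let $M_j=1+\sup_{P(J_j)}u$. If $\zeta$ is an endpoint of $J_j$, then $\Delta(\zeta,cd_j)\subset P(J_{j+1})$. So, by (\ref{e3}) and (\ref{step1}),
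\[
u(\zeta+x\mathbf e)\leq C\min\{M_{j+1}x/d_j,\ x^{-q}\}\leq C(M_{j+1}/d_j)^\vartheta\qquad(0<x\leq r_0).
\]
(The first bound in the minimum is trivial if $x\geq cd_j/2$.) The maximum principle gives $M_j\leq C(M_{j+1}/d_j)^\vartheta$. Since $M_j\leq1+N$ for every $j$, we can iterate indefinitely to obtain
\[
\log M_0\leq\sum_{j\geq0}\vartheta^j\bigl(C+\ell^j\log(1/d_0)\bigr)<\infty .
\]
This bound is independent of $k$. Hence the point $\xi(1/2)$ of $E$ is regular, which is the desired contradiction.

\section{Proofs of Applications}

\begin{proof}[Proof of Corollaries \protect\ref{C1}--\protect\ref{C3}]
First let $f\in UD_0$. We can apply Theorem \ref{one} with $g$ equal to any constant. This gives Corollary \ref{C1}, since a function with a bounded derivative on a Stolz angle is itself bounded there.

Given a bounded open interval $I$, we choose $(S_{m_k})$ tending uniformly to $0$ on $I$. No point of $I$ is regular for this sequence, since otherwise the two constants theorem would give $f\equiv0$. Thus Corollary \ref{C3} follows from Theorem \ref{three}. If Corollary \ref{C2} failed at two points, then by Lemma \ref{schottky} there would exist $\alpha>\pi/3$ such that $f$ has order $3$ in $\Gamma_\alpha$ at both of them. Since $3<2\pi/(\pi-\alpha)$, this contradicts Theorem \ref{two}.

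If $f\in U(\D,0)$, the same arguments apply to $f(e^{-s})\in D(\C_+)$ on intervals of length less than $2\pi$. This suffices, because any two points of $\partial\D$ are interior to a proper closed arc, and $s\mapsto e^{-s}$ is conformal. For the exact aperture $\pi/3$ we also note that $\arg(1-e^{-s})=\arg s-(t/2)(1+O(|s|))$. Thus $e^{-s}\in\Gamma_{\pi/3}(1)$ for all small $s\in\Gamma_{\pi/3}(0)$.
\end{proof}

\section{Proof of Theorem \protect\ref{sharp1}}

We define $d_i$ by $h(d_i)=2^{-i}h(d_0)$. Our assumption on $h$ implies that $d_{i+1}/d_i\to0$, and we choose $d_0<1$ so small that all these ratios are at most $1/4$. Let $E\subset[0,d_0]$ be the symmetric Cantor set whose $i$th generation consists of $2^i$ intervals of length $d_i$. Its natural probability measure $\mu$ satisfies $\mu(J)\leq Ch(|J|)$ for all intervals $J$, so $\mathcal H_h(E)>0$.

Fix $\tau,\sigma_0\in(0,1]$, let $E_\tau=E+(2\pi/\tau)\mathbb Z$, and extend $\mu$ periodically. We define
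\[
\omega=\bigl\{\sigma>\min\{\sigma_0,\ \cot(\alpha/2)\dist(t,E_\tau)\}\bigr\},\qquad X=\{e^{-\tau s}:s\in\overline\omega\}\cup\{0\}.
\]
Then $\omega$ contains $\Gamma_\alpha(it)$ for all $t\in E$, and $X$ is the closure of a starlike Jordan domain. Let $G$ be the Green function of this domain with pole at $0$, extended by $0$ to the rest of $\C$.

We call the components of $\C_+\setminus\overline\omega$ \textit{tents}. There is one for each gap of $E_\tau$. It is a triangle or a trapezium whose base angles equal $\pi/b$, where $b=2\pi/(\pi-\alpha)$. Up to similarity there are only finitely many tents. The hypothesis $\alpha<\pi/3$ means that
\[
b<3<\pi/\alpha .
\]

\begin{lemma}\label{prop}
Let $V$ be subharmonic on $\C_+$, with period $2\pi i/\tau$, and suppose that $V(s)\leq G(e^{-\tau s})$. If $V<0$ on some tent, then $V<0$ on some vertical line.
\end{lemma}

\begin{proof}
We may assume that $V\geq-1$. Note that $V\leq0$ on all tents, and $\limsup V\leq0$ at each point of $i\R$. We first claim that
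\begin{equation}\label{cube}
V\leq Cr^3\quad\text{on }\Delta(it,r)\qquad(t\in E_\tau,\ r\text{ small}).
\end{equation}
Fix $\alpha'\in(\alpha,\pi/3)$, and let $\Theta(x)$ be the angular measure of $\omega\cap\{|s-it|=x\}$. Any point of $E_\tau$ at distance less than $d_i/2$ from $t$ lies within $d_{i+1}$ of $t$. Hence there is a constant $A$ such that $\Theta(x)\leq\alpha'$ whenever $x<\sigma_0$ and $Ad_{i+1}\leq x\leq d_i/A$ for some $i$. Since $d_{i+1}/d_i\to0$, the remaining radii in $(r,\sigma_0)$ have logarithmic measure $o(\log(1/r))$. The Carleman--Tsuji estimate for harmonic measure (Theorem III.67 of \cite{Tsu}) gives
\[
G(e^{-\tau s})\leq C\exp\left(-\pi\int_{2r}^{\sigma_0/2}\frac{dx}{x\Theta(x)}\right)\leq r^{\pi/\alpha'-o(1)}\qquad(s\in\Delta(it,r)),
\]
and (\ref{cube}) follows.

Let us call a pair $(t,r)$ \textit{good} if $t\in E_\tau$ and $V(s)\leq-r^2\sigma$ on $\Delta(it,r)$. We fix $b'\in(b,3)$ and $\kappa>(3+b)/(b'-b)$. In what follows $r$ is small, uniformly in $t$.

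(a) \textit{Suppose that $it$ is a base vertex of a tent, and $V\leq-r^{b'}$ on the middle half of the arc of $\{|s-it|=2r\}$ that spans this corner. Then $(t,r)$ is good.} Indeed, in $\Delta(it,2r)$ the harmonic measures of this middle half and of the whole semicircle are both comparable to $\sigma/r$ on $\Delta(it,r)$. By (\ref{cube}), $V\leq(Cr^3-cr^{b'})\sigma/r\leq-r^2\sigma$ there.

(b) \textit{Suppose that $(t,r)$ is good, and let $t'$ be the least point of $E_\tau\cap[t+r/2,\infty)$. Then $(t',r^\kappa)$ is good, and $V<0$ near each point of $[it,it']$.} This is obvious if $t'\leq t+3r/4$. Otherwise there is a tent $W$ with base $[it_*,it']$, where $t\leq t_*<t+r/2$ and $t'-t_*\geq r/4$. Let $s_*$ be the point at distance $r/100$ from $it_*$ on the bisector of that corner. Then $V\leq-cr^3$ on a disc in $W$ with centre $s_*$ and radius $cr$. The Green function $G_W(s_*,\cdot)$ is at most $C$ on the boundary of this disc, by comparison with $\C_+$. Hence
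\[
V\leq-cr^3G_W(s_*,\cdot)
\]
on the rest of $W$, and in particular $V<0$ on $W$. We now map $W$ conformally onto $\D$ and use the inequality $G_\D(z,w)\geq c(1-|z|)(1-|w|)$. Since the base angles are $\pi/b$, and the tents have bounded size and finitely many shapes, we obtain $G_W(s_*,\cdot)\geq cr^b(r^\kappa)^b$ on the middle half of the arc $W\cap\{|s-it'|=2r^\kappa\}$. There $V\leq-cr^{3+b}(r^\kappa)^b\leq-(r^\kappa)^{b'}$, so (a) applies.

Let $it_0$ be a base vertex of a tent on which $V<0$. Comparison with a Green function of this tent shows that $V\leq-cr^b$ on the arc described in (a). Thus $(t_0,r_0)$ is good for all small $r_0$. By (b) we obtain good pairs $(t_j,r_j)$, where $r_j=r_0^{\kappa^j}$ and $t_{j+1}\geq t_j+r_j/2$.

Given $j$, choose $i$ such that $d_i<r_{j+1}/2\leq d_{i-1}$. The $i$th generation interval that contains $t_{j+1}$ lies in $(t_j,t_{j+2})$, so
\[
\mu((t_j,t_{j+2}))\geq2^{-i}\geq ch(r_{j+2}).
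\]
Since (\ref{gauge}) fails, (\ref{sum}) shows that $t_j\to\infty$. Hence $V<0$ near each point of a full period of $i\R$, and the lemma follows by compactness and periodicity.
\end{proof}

We convert this into an approximation result by duality, a standard device in the theory of universal series (see \cite{ABGMN}, for example).

\begin{lemma}\label{approx}
Let $K\subset\C\setminus\D$ be compact with connected complement, let $g$ be a polynomial and let $\varepsilon>0$. Then there are a polynomial $P$ and $n\in\mathbb N$ such that $|P|<\varepsilon$ on $X$ and $|T_nP-g|<\varepsilon$ on $K$.
\end{lemma}

\begin{proof}
Suppose not. For each $n$, the Hahn--Banach theorem in $C(X)\times C(K)$ provides measures $\nu_n$ on $X$ and $\mu_n$ on $K$, of total variation at most $1$, such that
\[
\int P\,d\nu_n=\int T_nP\,d\mu_n\ \text{ for all polynomials }P,\qquad\left|\int g\,d\mu_n\right|\geq\varepsilon .
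\]
We define
\[
R_n(z)=\sum_{j=0}^nz^{-j-1}\int w^jd\mu_n(w),\qquad H_n(z)=R_n(z)-\int\frac{d\mu_n(w)}{z-w}.
\]
Expanding at $\infty$, we see that $R_n(z)=\int(z-w)^{-1}d\nu_n(w)$ on the connected set $\C\setminus X$. Thus $|R_n|\leq1/\dist(\cdot,X)$ there. For each $l>1$ the maximum principle on $lX$ now gives $\log|R_n(z)|\leq C_l+(n+1)G(z/l)$ on $\C\setminus\{0\}$.

Let $U$ be the upper semicontinuous regularization of
\[
\max\{-1,\ \limsup_{n\to\infty}n^{-1}\log|H_n|\}.
\]
Then $U$ is subharmonic on $\C\setminus(K\cup\{0\})$ and $U\leq G$. Further, $U<0$ near $\infty$, because
\[
H_n(z)=-\int\Bigl(\frac wz\Bigr)^{n+1}\frac{d\mu_n(w)}{z-w}.
\]
So $U<0$ on the unbounded component of $\C\setminus(X\cup K)$. This component meets $\D$, since $\C\setminus K$ is connected and $X\cap\partial\D$ is nowhere dense in $\partial\D$. Lemma \ref{prop}, applied to $U(e^{-\tau s})$, shows that $U<0$ on some circle $\{|z|=r\}$ with $r<1$. By Hartogs' lemma, $H_n\to0$ uniformly on this circle. For $n\geq\deg g$ we thus have
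\[
\int g\,d\mu_n=\frac1{2\pi i}\int_{|z|=r}gH_n\,dz\to0,
\]
which is a contradiction.
\end{proof}

If $P=\sum c_jz^j$ is as in Lemma \ref{approx}, then Cauchy's estimates give
\begin{equation}\label{coef}
|c_j|\leq\varepsilon e^{j\tau\sigma_0}.
\end{equation}
By decreasing $\varepsilon$ and discarding terms, we may therefore also require that $c_j=0$ for $j<j_0$, where $j_0$ is prescribed.

\bigskip

\begin{proof}[Proof of Theorem \protect\ref{sharp1}]
We begin with Taylor series. There is a countable family of compact sets in $\C\setminus\D$ with connected complement, such that every set of this kind lies in one of them \cite{Nes}. Let $(K_\nu,g_\nu)$ list, infinitely often, each pair consisting of a member of this family and a polynomial with coefficients in $\mathbb Q+i\mathbb Q$. Let $F_0=0$. Given the polynomial $F_{\nu-1}$, we apply Lemma \ref{approx} to $K_\nu$ and $g_\nu-F_{\nu-1}$, with $\tau=1$, $\sigma_0=1/\nu$, $\varepsilon=2^{-\nu}$ and $j_0>\max\{\nu,\deg F_{\nu-1}\}$, and we put $F_\nu=F_{\nu-1}+P$. Then $(F_\nu)$ converges uniformly on each of the corresponding sets $X$, and its limit belongs to $U(\D,0)$. If $t\in E$, then $X$ contains a neighbourhood of the vertex in any angle $\Gamma_{\alpha'}(e^{-it})$ with $\alpha'<\alpha$. Since $\alpha<\pi/3$ was arbitrary, this case is proved.

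For Dirichlet series, let $(K_\nu,g_\nu)$ similarly list the pairs consisting of a rectangle $\{-B\leq\sigma\leq0,\ |t|\leq B\}$, where $B\in\mathbb N$, and a polynomial. Let $Y$ be the compact set $\overline{\bigcup_{t\in E}\Gamma_\alpha(it)}$, the angles having radius $1$. Suppose that an ordinary Dirichlet polynomial $F_{\nu-1}$ has been chosen. We take $\tau=1/B$ and $\sigma_0=1/\nu$. The map $z=e^{-\tau s}$ sends $K_\nu$ injectively onto an annular sector in $\C\setminus\D$. By Runge's theorem and Lemma \ref{approx}, there are $P=\sum_{j\geq j_0}c_jz^j$ and $n$ such that (\ref{coef}) holds and
\[
|P(e^{-\tau s})|<\varepsilon\text{ on }Y,\qquad|F_{\nu-1}(s)+(T_nP)(e^{-\tau s})-g_\nu(s)|<\varepsilon\text{ on }K_\nu .
\]

It remains to change the frequencies, which we do by interpolation (compare \cite{Mou}). Let $x_j=e^{j\tau}$, so that $z^j=x_j^{-s}$. We interpolate the function $x\mapsto x^{-s}$ at the $B+2$ consecutive integers starting from $\lfloor x_j\rfloor$, and evaluate the Lagrange polynomial at $x_j$. The result is a Dirichlet polynomial $\ell_j(s)$, supported on these integers, whose coefficients are bounded in terms of $B$ alone. Moreover,
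\[
|\ell_j(s)-x_j^{-s}|\leq Cx_j^{-2}\qquad(s\in K_\nu\cup Y).
\]
If $j_0$ is large, the supports of $\ell_{j_0},\ell_{j_0+1},\dots$ are disjoint, occur in increasing order, and lie beyond both $\nu$ and the support of $F_{\nu-1}$. Let $\sum b_mm^{-s}=\sum c_j\ell_j(s)$. By (\ref{coef}), replacing $z^j$ by $\ell_j$ changes $P$ and $T_nP$ by at most $C\varepsilon$ on $K_\nu\cup Y$, and $\sum|b_m|m^{-2/\nu}\leq C\varepsilon$. Here $C$ is independent of $\varepsilon$. We choose $\varepsilon<2^{-\nu}/(1+C)$ and put $F_\nu=F_{\nu-1}+\sum c_j\ell_j$. The resulting Dirichlet series converges absolutely on $\C_+$ and belongs to $UD_0$. Its sum extends continuously to $Y$, since $(F_\nu)$ converges uniformly there.
\end{proof}

By Mergelyan's theorem, the Dirichlet series just constructed is even universal on all compact subsets of $\{\sigma\leq0\}$ with connected complement.

\section{Proof of Theorem \protect\ref{sharp2}}

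In this section $s=(1-z)/(1+z)$. We fix $\theta\in(\alpha/2,\pi/4)$ and define the convex compact set
\[
L=\{z:0<|s|\leq1,\ |\arg s|\leq\theta\}\cup\{1\}.
\]
It contains $0$ and all points of $\Gamma_\alpha(1)$ near $1$.

\begin{lemma}\label{mult}
Let $X=L\cup\{|z|\leq r\}$, where $0<r<1$. Let $K\subset\C\setminus\D$ be a closed Jordan region containing $1$, and let $T>0$. Then there are polynomials $Q_n$ and $B_n$, for $n$ in a sequence tending to $\infty$, such that

(i) $\deg Q_n\leq n$, and $B_n-Q_n$ is divisible by $z^{2n}$;

(ii) $\sup_K|Q_n|\leq e^{-T/2}+o(1)$;

(iii) $\inf_X|B_n|\geq1-o(1)$, and $B_n\to1$ locally uniformly on $X\setminus\{1\}$.
\end{lemma}

\begin{proof}
Let $b=\pi/(\pi/2-\theta)$. Since $2<b<4$, we can choose $m\in(b/2,2)$. We put
\[
R=n^{-1/(2+b)},\qquad M=R^{-m},\qquad\rho=n^{-1/2}.
\]
Then, as $n\to\infty$,
\begin{equation}\label{par}
nR^b/M\to\infty,\qquad M\rho/R\to\infty,\qquad MR\to\infty,\qquad MR^2\to0 .
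\end{equation}

Fix $\theta<\theta_1<\theta_2<\pi/4$, and define a rational function $\varphi$ by $1/\varphi(\xi)=\xi^{-1}-\delta+\xi^2$. If $\delta>0$ is small, then $\varphi$ is bounded on $\{|\arg\xi|\leq\theta_2\}$ and
\begin{equation}\label{phi}
\re\varphi(\xi)\geq c\min\{|\xi|,|\xi|^{-2}\}\qquad(|\arg\xi|\leq\theta_2).
\end{equation}
If $c_0\in(0,1/4)$ is small, then $\varphi$ is holomorphic on $\{|\xi|\leq2c_0\}$, and $\re\varphi(\xi)<0$ at the nonzero points of this disc with $\re\xi\leq0$. We define
\[
\psi=M\varphi(s/R)-\frac{T}{1+s/R}.
\]

We first approximate $e^\psi$ on $X$ by a polynomial of degree at most $n$. Let $\chi_0$ be a smooth function of $s\neq0$ with values in $[0,1]$. We require that it equals $1$ near the image of $X\setminus\{1\}$, and that the closure of its support is a compact subset of $\C_+\cup\{0\}$. We also require that, near $0$, it depends only on $\arg s$, equals $1$ for $|\arg s|\leq\theta_1$, and vanishes for $|\arg s|\geq\theta_2$. Let $\chi_1:\C\to[0,1]$ be smooth, equal to $1$ on $\{|\xi|\leq c_0\}$ and to $0$ on $\{|\xi|\geq2c_0\}$. Then
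\[
\chi=\chi_1(s/R)+(1-\chi_1(s/R))\chi_0(s)
\]
is a smooth function of $z$, with support in a fixed compact set, and $\chi=1$ near $X$. Further, $|\nabla\chi|\leq C/R$. For large $n$, the function $\psi$ is holomorphic near the support of $\chi$, and $|\psi|\leq CM$ on it.

Since $X\cap K=\{1\}$, the continuum $X\cup K$ has connected complement. Let $U$ be the Green function of this complement with pole at $\infty$, extended by $0$. Beurling's estimate gives $U\leq C\dist(\cdot,X\cup K)^{1/2}$. Choose $\theta_3\in(\theta_2,\pi/2)$ such that $\re\varphi\leq-c$ on
\[
\{c_0\leq|\xi|\leq2c_0,\ |\arg\xi|\geq\theta_3\}.
\]
When $s/R$ lies in this set we have $\re\psi\leq-cM$. Every other point of the support of $\nabla\chi$ either lies in a fixed compact subset of $\D\setminus X$, or is close to $1$ and satisfies $|s|\geq c_0R$ and $\theta_1\leq|\arg s|\leq\theta_3$. At all these points $U\geq cR^b$. This is because, near $s=0$, the function $U$ is positive and harmonic on the two sectors $\{\theta<|\arg s|<\pi/2\}$, which have aperture $\pi/b$. In view of (\ref{par}), it follows that
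\[
|\overline\partial(\chi e^\psi)|\leq e^{nU-cM}\quad\text{on }\C .
\]

By H\"ormander's theorem (Theorem 4.4.2 of \cite{Hor}), the equation $\overline\partial v=\overline\partial(\chi e^\psi)$ has a solution satisfying
\[
\int_\C\frac{|v|^2e^{-2nU}}{(1+|z|^2)^2}\,dA\leq\int_\C|\overline\partial(\chi e^\psi)|^2e^{-2nU}\,dA\leq Ce^{-cM}.
\]
The entire function $Q_n=\chi e^\psi-v$ is therefore a polynomial of degree at most $n$. If $z\in X\cup K$, then $nU\leq C$ on the disc $D$ with centre $z$ and radius $n^{-2}$. The Cauchy--Pompeiu formula thus gives
\[
|v(z)|\leq Cn^2\|v\|_{L^2(D)}+C\sup_D|\overline\partial v|\leq Cn^2e^{-cM}\to0 .
\]
On $K$ we have $\re s\leq0$. So either $\chi=0$, or else $|s|\leq2c_0R$ and $\re\psi\leq-T/2$. This proves (ii).

Next we add terms of high degree. Let $y=s/(s+\eta)$ and $y_1=1/(1+\eta)$, where $\eta>0$ is fixed and so small that $|\arg y|\leq\theta$ on $X\setminus\{1\}$. The function $\Phi=(y_1^2-y^2)/(y_1^2+y^2)$ is holomorphic near $X$, vanishes at $z=0$, and satisfies
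\[
|\Phi|\leq e^{-c|s|^2},\qquad|\Phi-1|\leq C|s|^2\qquad\text{on }X.
\]
Let $B_n=Q_n\exp(2T\Phi^{2n})$. Then $B_n=e^W+o(1)$ uniformly on $X$, where $W=\psi+2T\Phi^{2n}$. We estimate $W$ on $X$ using (\ref{par}) and (\ref{phi}).

If $|s|\leq c\rho$, then $\re\Phi^{2n}\geq1/2$ and $\re\psi\geq-T$, so $\re W\geq0$. If $c\rho\leq|s|\leq\sqrt R$, then
\[
\re W\geq cM\min\{\rho/R,R\}-3T\to\infty .
\]
If $|s|\geq\sqrt R$, then $W=M\varphi(s/R)+o(1)$. Here the main term has positive real part on $L$, and is $O(MR^2)$ on each compact subset of $X\setminus\{1\}$. Thus (iii) holds. Finally, $(B_n-Q_n)/z^{2n}$ is holomorphic near $X$. By Runge's theorem we may replace it by a polynomial, which gives (i) without affecting (iii).
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{sharp2}]
Any compact subset of $\C\setminus\D$ with connected complement lies in a set $K$ of the type in Lemma \ref{mult}: we need only remove from a large annulus $\{1\leq|z|\leq A\}$ a thin channel joining its boundary circles. Hence we can list pairs $(K_\nu,g_\nu)$ as in the previous section, with each $K_\nu$ of this type.

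Let $F$ be a polynomial with $|F|>1$ on $L$, let $(K,g)$ be one of these pairs, and let $r<1$ and $\varepsilon>0$. We claim that there is a polynomial $F^*$ such that $|F^*|>1$ on $L$, $|F^*-F|<\varepsilon$ on $\{|z|\leq r\}$, and $|T_jF^*-g|<\varepsilon$ on $K$, where the index $j$ can be taken as large as we please.

To see this, let $F_1$ be a close polynomial approximation on $\overline\D$ to
\[
F(z)\exp\bigl(A\eta/(\eta+1-z)\bigr),
\]
where $A$ is large and then $\eta>0$ is small. We can thereby arrange that $|F_1|>1$ on $L$, that $|F_1-F|<\varepsilon/2$ on $\{|z|\leq r\}$, and that $|F_1-g|>|g|+2$ on a neighbourhood $O$ of $1$. Choose $T$ so that $e^{-T/2}\sup_K|F_1-g|<\varepsilon$, and let
\[
F^*=g+(F_1-g)B_n,
\]
where $n$ is large. By (iii) we have $|F^*|>1$ on $L\cap O$, and $F^*$ is uniformly close to $F_1$ on $(L\setminus O)\cup\{|z|\leq r\}$. By (i) we have $T_{2n-1}F^*=g+(F_1-g)Q_n$, and this is within $\varepsilon$ of $g$ on $K$, by (ii). The claim follows.

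We start from $F=2$ and apply the claim to each pair $(K_\nu,g_\nu)$ in turn, with $r=\nu/(\nu+1)$ and $\varepsilon=\varepsilon_\nu\leq2^{-\nu}$. By Cauchy's estimates we can take $\varepsilon_\nu$ so small that each Taylor polynomial selected at an earlier stage changes by less than $2^{-\nu}$ on its compact set. The polynomials then converge locally uniformly on $\D$ to a function $f\in U(\D,0)$, and $|f|\geq1$ on $L\setminus\{1\}$.
\end{proof}

\end{document}
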